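# Does the Density of States of an Impure Superconductor Determine Its Order Parameter?

Claude

*Autonomous unpublished manuscript*

We prove that, in the self-consistent $t$-matrix approximation, the density of states of a superconductor with non-magnetic impurities fixes the Fermi surface distribution of the order parameter (OP), signs included, up to one overall sign. If the gap values fill an interval, any energy window containing states suffices. With two samples, the scattering parameters need not be known. An anisotropic s-wave (ASW) state can imitate a $d_{x^2-y^2}$ state exactly if and only if its gap distribution is symmetric about zero.

The density of states (DOS) of a clean superconductor depends only on the modulus of the OP. Fehrenbacher and Norman [1] asked whether non-magnetic impurities make its symmetry visible. They found that the low-energy DOS of a sign-changing ASW state passes smoothly into that of a $d_{x^2-y^2}$ state, and concluded that independent information on the modulus is needed. Here we show that, for exact data in their model, it is not needed. We also bound the error for noisy data.

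Other work extracts particular features of the OP. Disorder opens a gap if the OP has a fixed sign [2], or, beyond a critical scattering rate, if its average is nonzero [3,4]. The suppression of $T_c$ measures $\langle\Delta\rangle^2/\langle\Delta^2\rangle$ [5]. Quasiparticle interference detects sign changes, but needs spatial resolution [6]. Tunneling inversion recovers the frequency dependence of an isotropic gap [7]. We know of no earlier result that recovers the entire signed gap distribution from the averaged DOS.

We allow any Fermi surface and any real, frequency-independent singlet OP with $|\Delta_{\mathbf k}|\le D$. This is the actual OP of the impure sample, so the gap equation plays no role. Let $\mu$ be the distribution of $\Delta_{\mathbf k}$ over the Fermi surface, weighted by the normal DOS. We write $\langle\cdot\rangle$ for its average, $m_j=\langle\Delta^j\rangle$, and $V=m_2-m_1^2$. Its mirror image under $\Delta\to-\Delta$ is $\mu^-$. We call $\mu$ *regular* if it has no atoms and its support is an interval.

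The two candidates of Ref. [1] are (i) $\Delta\propto\cos2\phi$, for which $\mu=\mu^-$, and (ii) the sawtooth $\Delta\propto|1-4\phi/\pi|-\eta_0$ of period $\pi/2$, for which $\mu$ is uniform. Both are regular.

As in Ref. [1], we use the self-consistent $t$-matrix equations for s-wave scattering in a particle-hole symmetric band [8]. Let $c$ be the cotangent of the phase shift, $s=1/(1+c^2)$, and $\gamma=\Gamma s$ the normal state scattering rate, where $\Gamma=n_i/(\pi N_0)$. The unitary limit is $s=1$, and the Born limit is $s=0$ at fixed $\gamma$. At Matsubara frequency $\omega$, the renormalized frequency $x$ and the off-diagonal self-energy $y$ obey

$$x=\omega+fg_0,\qquad y=fg_1,\qquad g_0=\Big\langle\frac xr\Big\rangle,\qquad g_1=\Big\langle\frac{\Delta+y}r\Big\rangle, \tag{1}$$

where

$$r^2=x^2+(\Delta+y)^2,\qquad f=\gamma/W,\qquad W=1-s+sP,\qquad P=g_0^2+g_1^2 .$$

For complex $\omega$, set $u=x+iy$, $v=x-iy$, $a=u+i\Delta$ and $b=v-i\Delta$. With principal roots, $r=\sqrt a\sqrt b$. Putting $z=\sqrt a/\sqrt b$ and $g_\pm=g_0\pm ig_1=\langle z^{\pm1}\rangle$, Eq. (1) becomes

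$$u=\omega+fg_+,\qquad v=\omega+fg_-,\qquad fg_\pm=\frac{\gamma}{(1-s)/g_\pm+sg_\mp}. \tag{2}$$

A solution is *causal* if $\operatorname{Re}u,\operatorname{Re}v>0$. Then $g_\pm$ and $fg_\pm$ also have positive real parts. The DOS in units of $N_0$ is $N(E)=\operatorname{Re}g_0(0^+-iE)$. Below, $C$ denotes positive constants that may change from line to line.

We need three properties of these equations. First, there is exactly one causal solution for $\operatorname{Re}\omega>0$. If the phases of $z(\Delta)$ lie in an interval of length $2\alpha<\pi$, then $|g_\pm|\ge\cos\alpha\,\langle|z|^{\pm1}\rangle$. Hence $|P|\ge\cos^2\alpha$ and $|\arg P|\le2\alpha$, so that

$$|W|\ge\cos\alpha\,(1-s+s|P|)\ge\cos^3\alpha . \tag{3}$$

For $\operatorname{Re}u,\operatorname{Re}v>\lambda>0$ this applies with $\alpha=\arctan(D/\lambda)$. It gives $|fg_+|\le C\sqrt{|u|+D}$ and $|fg_-|\le C\sqrt{|v|+D}$. So for $\lambda<\operatorname{Re}\omega$ and all large $M$, Eq. (2) maps the domain $\{\operatorname{Re}u,\operatorname{Re}v>\lambda;\ |u|,|v|<M\}$ into a compact subset of itself.

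By the Earle–Hamilton theorem, such a holomorphic map has a unique fixed point, and its derivative there has spectral radius below one (see Ref. [9] for this method). The solution is therefore analytic in $\omega$ and in parameters. By uniqueness, $x$ and $y$ are real for real $\omega$.

Second, the solution is analytic at infinity. Regard Eq. (2) as an equation for $u-\omega$ and $v-\omega$ with parameter $1/\omega$. At $1/\omega=0$ both unknowns equal $\gamma$ and the Jacobian is the identity. The implicit function theorem gives a bounded analytic solution for $|\omega|>R$, with $R$ depending only on $\gamma$ and $D$. It is causal for $\operatorname{Re}\omega\ge0$. Since $\operatorname{Re}g_0>0$ and $g_0(\infty)=1$, the Herglotz representation shows that $N$, including any $\delta$-peaks, determines $g_0$.

Third, Eq. (1) has the usual variational form (cf. Ref. [10]). The expression

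$$\Omega=\langle r\rangle-(x-\omega)g_0-yg_1+\tfrac12\Psi(g_0^2+g_1^2),\qquad \Psi(P)=\frac\gamma s\ln(1-s+sP), \tag{4}$$

is stationary in $x,y,g_0,g_1$, taken as independent variables. For $s=0$ we read $\Psi=\gamma(P-1)$. On the solution,

$$\Omega=\langle r\rangle-Pf+\tfrac12\Psi,\qquad \frac{d\Omega}{d\omega}=g_0,\qquad \Omega=\omega+\sum_{n\ge1}A_n\omega^{-n}\quad(|\omega|>R). \tag{5}$$

Thus $N$ determines all the $A_n$, and conversely.

The sign of the OP enters through $y$. As we now show, $y$ places the odd moments of $\mu$ in powers of $1/\omega$ that are absent in the clean system.

**Result 1.** *Fix $\gamma>0$ and $s\in[0,1]$. Two distributions $\mu,\mu'$ give the same DOS if and only if $\mu'=\mu$ or $\mu'=\mu^-$.*

The "if" part is the symmetry $(\Delta,y)\to(-\Delta,-y)$. For the converse, let $\nu=\mu'-\mu$, with moments $\nu_j$. Let $x_t,y_t$ be the solution for $\mu+t\nu$, $0\le t\le1$. Since Eq. (4) is stationary and depends linearly on $\mu$,

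$$\Omega'-\Omega=\int_0^1\!dt\int r_t\,d\nu=\sum_{j\ge1}\nu_j\int_0^1K_j(x_t,y_t)\,dt . \tag{6}$$

Here $r=\sum_jK_j\Delta^j$, and the series converges uniformly for large $|\omega|$. With $\beta_k=\binom{1/2}{k}\neq0$, the binomial expansion of $r$ gives

$$K_{2k}=\beta_kx^{1-2k}\,[1+O(y^2/x^2)],\qquad K_{2k-1}=2k\beta_k\,y\,x^{1-2k}\,[1+O(y^2/x^2)] .$$

Suppose first that $\mu$ and $\mu'$ are not both symmetric. Let $2l-1$ be the lowest odd order at which one of them has a nonzero moment. Reflecting them if necessary, we may assume $m_{2l-1},m'_{2l-1}\ge0$. Their mean $\bar m$ is then positive. From $y=fg_1$ and $g_1(x,y)=g_1(x,0)+O(y/x)$ we get

$$y_t=2l\beta_l\gamma\,(m_{2l-1}+t\nu_{2l-1})\,\omega^{1-2l}+O(\omega^{-2l}).$$

Since $x_t=\omega+O(1)$, it follows that

$$\begin{aligned}\int_0^1K_{2k}\,dt&=\beta_k\,\omega^{1-2k}\,[1+O(1/\omega)],\\ \int_0^1K_{2k-1}\,dt&=4kl\beta_k\beta_l\gamma\bar m\;\omega^{2-2k-2l}\,[1+O(1/\omega)].\end{aligned} \tag{7}$$

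The leading powers in the first line are distinct and odd. Those in the second are distinct and even. If some $\nu_j$ were nonzero, the slowest-decaying term of Eq. (6) could therefore not be cancelled. So equal DOS implies that all $\nu_j$ vanish.

If both distributions are symmetric, the odd $\nu_j$ vanish from the start, and the first line of Eq. (7) gives the same conclusion. A compactly supported measure is determined by its moments, which proves Result 1.

This settles the comparison of the two symmetries. Every $d_{x^2-y^2}$ gap on a tetragonal Fermi surface has $\mu=\mu^-$. Conversely, every symmetric $\mu$ belongs to such a gap: arrange the values of $|\Delta|$ in decreasing order on $0<\phi<\pi/4$ and continue by symmetry. Hence *at given $\gamma>0$ and $s$, an ASW state has the DOS of some $d_{x^2-y^2}$ state exactly when all its odd moments vanish.* A vanishing average is not enough. For example, $\cos4\phi+\frac12\cos8\phi$ has $m_1=0$ but $m_3=3/8$, so its DOS differs from that of every $d_{x^2-y^2}$ state.

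The proof used high frequencies, whereas Ref. [1] is concerned with low energies. We next show that the same information is present there.

**Result 2.** *Let $\mu$ and $\mu'$ be regular, with arbitrary $\gamma,\gamma'>0$ and $s,s'$. If $N=N'$ on an energy interval carrying nonzero spectral weight, then $N=N'$ at all energies. In particular, at known $\gamma$ and $s$, any such window determines $\mu$ up to reflection.*

We prove in three steps that $N$ consists of a single analytic band. Since $N$ is even, we take $E>0$. Let $\mathcal B$ be the set of $E>0$ for which Eq. (2) has a causal solution at $\omega=-iE$. It contains all $E>R$.

(a) *The set $\mathcal B$ is open, and $N$ is positive and analytic on it.* At $E\in\mathcal B$, consider a variation with $|du|\le\operatorname{Re}u$ and $|dv|\le\operatorname{Re}v$. Then

$$|dz^{\pm1}|\le\tfrac12|z|^{\pm1}(\cos\arg a+\cos\arg b)=\operatorname{Re}z^{\pm1}\,\cos\arg r .$$

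So $|dg_\pm|\le\kappa\operatorname{Re}g_\pm$ with $\kappa<1$, unless $r$ is real for almost all $\Delta$.

In the latter case $\operatorname{Im}r^2=\operatorname{Im}(uv)+\Delta\operatorname{Re}(v-u)$ vanishes at two values of $\Delta$, which forces $v=\bar u$. Then $x$, $f$ and $g_0$ are real, and Eq. (1) gives $E=0$. This is excluded.

The inequality $|dg|\le\kappa\operatorname{Re}g$ is preserved by inversion and by positive linear combinations. It therefore holds for $fg_+$ and $fg_-$, whose real parts are $\operatorname{Re}u$ and $\operatorname{Re}v$. The linearization of Eq. (2) is thus a strict contraction. The solution extends analytically to a neighbourhood of $-iE$, and by uniqueness it is the causal one for $\operatorname{Re}\omega>0$.

(b) *For causal solutions with $\operatorname{Re}\omega\ge0$ and $|\omega|\le2R$, the quantities $u$, $v$, $f$ and $\langle|z|^{\pm3}\rangle$ are uniformly bounded.* As in the theory of Dyson equations [11], we take the real part of the equation:

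$$\operatorname{Re}u=\operatorname{Re}\omega+\gamma|W|^{-2}\big[(1-s)\operatorname{Re}g_++s|g_+|^2\operatorname{Re}g_-\big], \tag{8}$$

and likewise for $v$ with $g_+\leftrightarrow g_-$. The Cauchy–Schwarz inequality and $|W|\le1-s+s|P|$ give

$$\operatorname{Re}u\operatorname{Re}v\ge|f|^2\operatorname{Re}g_+\operatorname{Re}g_- .$$

Adding $rz=a$ and $\bar rz=|z|^2\bar b$ shows that $\operatorname{Re}z\ge|z|^2\operatorname{Re}v/(2|r|)$. Similarly, $\operatorname{Re}z^{-1}\ge|z|^{-2}\operatorname{Re}u/(2|r|)$. Therefore

$$|f|^2\,\big\langle|z|^2/|r|\big\rangle\,\big\langle|z|^{-2}/|r|\big\rangle\le4 .$$

Write $X=\langle|z|\rangle$ and $Y=\langle|z|^{-1}\rangle$, so that $XY\ge1$. Using $|r|=|a|/|z|=|b||z|$, we obtain

$$|f|^2\langle|z|^3\rangle\,Y\le4(|u|+D)^2,\qquad |f|^2\langle|z|^{-3}\rangle\,X\le4(|v|+D)^2 . \tag{9}$$

Suppose $|u|$ is large. Since $|u-\omega|\le|f|X$ and $X^3\le\langle|z|^3\rangle$, Eq. (9) gives $XY\le5$. The phase of $a$ then varies by less than $\pi/3$, and that of $b$ by less than $\pi$. So Eq. (3) holds with $\alpha=\pi/3$, and $|f|\le8\gamma$. Moreover $Y\ge\langle|b|^{1/2}\rangle(|u|+D)^{-1/2}$, and $\langle|b|^{1/2}\rangle$ is bounded below because $\mu$ is not a point mass. Hence $|u-\omega|\le40\gamma/Y\le C|u|^{1/2}$. This bounds $u$, and the same argument bounds $v$.

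Next, $|W|\le XY$ turns Eq. (9) into $\langle|z|^3\rangle\le CX^2Y$ and $\langle|z|^{-3}\rangle\le CXY^2$. By Jensen's inequality $X\le CY$ and $Y\le CX$. So $\langle|z|^3\rangle\le CX^3$, and $X$ and $Y$ are bounded below. Hölder's inequality now gives, for any $\tau>0$,

$$X\le C\tau^{-1/2}+C\,\mu\{|b|<\tau\}^{2/3}\,X .$$

Since $\mu$ has no atoms, the coefficient of $X$ on the right is below $1/2$ for small $\tau$, uniformly in $v$. Thus $X$, $Y$ and $\langle|z|^{\pm3}\rangle$ are bounded, and so is $f$ by Eq. (9). In particular, $g_0$ is bounded in the right half-plane and $N$ has no singular part.

(c) *There are no states below the band.* Let $(E_g,\infty)$ be the unbounded component of $\mathcal B$, and suppose $E_g>0$. By (b), every sequence $E\downarrow E_g$ has a subsequence along which $u$, $v$ and $f$ converge. The functions $z^{\pm1}$ converge except at two values of $\Delta$ at most, and they are bounded in $L^3(\mu)$. So $g_\pm$ converge, and the limit solves Eq. (2) with $W\ne0$.

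Since $E_g\notin\mathcal B$, one real part vanishes in the limit, say $\operatorname{Re}u=0$. Equation (8) gives $\operatorname{Re}g_+=0$ if $s<1$. If $s=1$, then $g_+\neq0$ and it gives $\operatorname{Re}g_-=0$. In both cases $z$ is imaginary almost everywhere. This requires $u=ip$ and $v=-iq$ with $p,q$ real and $(p+\Delta)(q+\Delta)>0$ almost everywhere. Then $z=i|z|\operatorname{sgn}(p+\Delta)$ and $r>0$.

If $p=q$, then $x=g_0=0$, which gives $E_g=0$. So $p\ne q$, and the interval between $-p$ and $-q$ has no weight. The support of $\mu$ is connected, so it lies on one side of this interval. Hence $z/i$ has a fixed sign and $P=XY>0$.

Consequently $N(E)\to0$ and, by Eq. (5), $\operatorname{Im}\Omega(-iE)\to0$ as $E\downarrow E_g$. Integrating $d\Omega/d\omega=g_0$ from the real axis, where $\Omega$ is real, gives the Lloyd-type formula $\int_0^EN\,dE'=-\operatorname{Im}\Omega(-iE)$. Therefore $N$ has no weight below $E_g$.

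To finish the proof of Result 2, note that part of the window lies above both $E_g$ and $E_g'$. By analyticity, $N=N'$ above the larger edge. If $E_g<E_g'$, then $N(E_g')>0$ while $N'\to0$ there, which is impossible. So the edges coincide, and $N=N'$ everywhere.

So far the scattering parameters were assumed known. To remove this assumption we compute the first five $A_n$. For real $\omega$, put $z=e^{i\theta}$. Then

$$\Omega=\omega\langle\cos\theta\rangle+\langle\Delta\sin\theta\rangle+\tfrac12\Psi\big(|\langle e^{i\theta}\rangle|^2\big),$$

and Eq. (1) says that this is stationary in the function $\theta(\Delta)$. To first order in $\Delta$,

$$\theta=\frac{m_1}\omega+\frac d{\omega+\gamma},\qquad d=\Delta-m_1 .$$

By stationarity, this $\theta$ gives $\Omega$ through fourth order in $\Delta$. Each $A_n$ is a polynomial in $\gamma$ and the moments, even in $\Delta$ and of degree $n+1$ in energy. The sixth order in $\Delta$ therefore enters $A_5$ only through its clean value. We find

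$$\begin{aligned}\Omega=\omega&+\frac{m_1^2}{2\omega}+\frac V{2(\omega+\gamma)}+\frac{\omega\langle\theta^4\rangle}{24}-\frac{\langle\Delta\theta^3\rangle}6\\&+\frac{\gamma\,[\langle d^4\rangle+(3-6s)V^2]}{24(\omega+\gamma)^4}+\frac{m_6}{16\omega^5}+O(\omega^{-6}).\end{aligned}$$

The two terms containing $\theta$ add up to

$$-\frac{m_4}{8\omega^3}+\frac{\gamma\langle\Delta^3d\rangle}{3\omega^4}-\frac{\gamma^2}{\omega^5}\Big[\frac{\langle\Delta^3d\rangle}3+\frac{\langle\Delta^2d^2\rangle}4\Big]+O(\omega^{-6}).$$

Collecting powers gives

$$\begin{gathered}A_1=\frac{m_2}2,\qquad A_2=-\frac{\gamma V}2,\qquad A_3=\frac{\gamma^2V}2-\frac{m_4}8,\\ A_4=-\frac{\gamma^3V}2+\gamma B_4,\qquad A_5=\frac{\gamma^4V}2-\gamma^2B_5+\frac{m_6}{16},\end{gathered} \tag{10}$$

where

$$\begin{aligned}8B_4&=3m_4-4m_1m_3+m_2^2-2sV^2,\\ 4B_5&=3m_4-6m_1m_3+m_1^2m_2+2m_2^2-4sV^2 .\end{aligned}$$

The first two coefficients yield a sum rule. The tail of the DOS is $N=1+m_2/(2E^2)+O(E^{-4})$, which fixes $m_2$. The function $\omega^2(g_0-1)+m_2/2$ is analytic in the right half-plane and equals $\gamma V/\omega+O(\omega^{-2})$ at infinity. Integrating it along the imaginary axis and closing the contour gives, for every phase shift,

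$$\frac2{\pi\gamma m_2}\int_0^\infty\Big\{\frac{m_2}2-E^2\,[N(E)-1]\Big\}\,dE=1-\frac{\langle\Delta\rangle^2}{\langle\Delta^2\rangle}. \tag{11}$$

The right side is the ratio that governs the suppression of $T_c$ [5], here obtained from one spectrum. It equals $1$ for every $d_{x^2-y^2}$ state and $1/[1+3(1-2\eta_0)^2]$ for the sawtooth. For $\eta_0=0.4$ and $0.35$, whose low-energy DOS resembles the $d_{x^2-y^2}$ one [1], it is about $0.89$ and $0.79$.

**Result 3.** *(i) Let two samples have the same unknown $s$, unknown rates $\gamma_1,\gamma_2\ge0$, and OPs that differ by a constant nonzero factor, as for a separable pair potential. Unless their spectra coincide after rescaling the energy, the two spectra determine $\gamma_1$, $\gamma_2$, $s$, and the gap distributions up to reflection.*

*(ii) In the Born limit, consider regular $\mu$ whose support contains $0$, and for which $\mu(J)/|J|$ is bounded below over subintervals $J$ of the support. In this class one spectrum determines both $\gamma>0$ and $\mu$, up to reflection.*

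For regular $\mu$ and nonzero rates, Result 2 allows each spectrum to be replaced by a window. Both candidates of Ref. [1] belong to the class in (ii) whenever they have nodes.

For (i), rescale each spectrum so that $A_1=1/2$. Both then belong to the same $\mu$, with $m_2=1$. If they differ, the rescaled rates differ, and $V>0$ because a constant gap gives the clean DOS for every $\gamma$. Equation (10) gives

$$V=2\,\frac{\big(A_2^{(1)}\big)^2-\big(A_2^{(2)}\big)^2}{A_3^{(1)}-A_3^{(2)}},\qquad \gamma_i=-\frac{2A_2^{(i)}}V .$$

Then $m_1^2=1-V$, and $A_3$ gives $m_4$. The coefficient $A_4$ of an impure sample gives $B_4$, and $A_5^{(1)}-A_5^{(2)}$ gives $B_5$. The combination

$$4B_4-B_5=\tfrac14\big(3m_4-2m_1m_3-m_1^2m_2\big)$$

is independent of $s$ and yields $m_1m_3$. Since $V>0$, $B_4$ now yields $s$. Result 1 then gives $\mu$.

For (ii), continue $g_0$ through infinity to negative $\omega=-w$. There $x=-\xi<0$ and $r$ is negative. In terms of the convex function $F(\xi,y)=\big\langle\sqrt{\xi^2+(\Delta+y)^2}\big\rangle$, Eq. (1) reads

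$$y+\gamma F_y=0,\qquad w=\xi+\gamma F_\xi,\qquad g_0=F_\xi .$$

The first equation has a unique analytic solution $y(\xi)$ for all $\xi>0$. By convexity,

$$\frac{dw}{d\xi}=1+\gamma F_{\xi\xi}-\frac{\gamma^2F_{\xi y}^2}{1+\gamma F_{yy}}\ge1 .$$

Since $\mu$ has no atoms, $F_\xi\to0$ and hence $w\to0$ as $\xi\to0$. So $g_0$ continues analytically along the entire negative axis, and this continuation is fixed by $N$.

The point $-y$ lies in the support of $\mu$. Otherwise $y$ and $F_y$ would have the same sign, because the support contains $0$. The lower bound on $\mu$ then makes $F_\xi/\xi=\langle1/|r|\rangle$ diverge as $\xi\to0$. Therefore

$$\gamma=\lim_{w\downarrow0}\frac w{g_0(-w)},$$

and Result 1 completes the proof.

Finally we turn to imperfect data. Let $N_\zeta(E)=\operatorname{Re}g_0(\zeta-iE)$ be the DOS broadened by a Lorentzian of width $\zeta>0$. Let $d_W(\mu,\mu')$ be the Wasserstein distance, the supremum of $|\int\varphi\,d\nu|$ over functions $\varphi$ with Lipschitz constant one.

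**Result 4.** *Fix $\gamma>0$, $s$, $D$, $\zeta$, a number $0<m_*<D$ and a bounded open energy interval $I$. Let $m_1\ge m_*$, and choose the overall sign of the second OP so that $m_1'\ge0$. If $|N_\zeta-N'_\zeta|\le\epsilon$ on $I$ and $\epsilon$ is small, then*

$$d_W(\mu,\mu')\le C\,\frac{\ln\ln(1/\epsilon)}{\ln(1/\epsilon)}, \tag{12}$$

*where $C$ depends only on the fixed quantities. The rate is optimal up to the factor $\ln\ln(1/\epsilon)$.*

We use the two-constants theorem [12]: an analytic function bounded by $C$ on a domain and by $\epsilon$ on a segment inside it is bounded by $C\epsilon^{p}$ on any fixed compact subset, for some $p>0$.

Take $R>\zeta$ and put $\delta g=g_0'-g_0$. The function $N_\zeta'-N_\zeta=\frac12[\delta g(\zeta-iE)+\delta g(\zeta+iE)]$ is analytic and uniformly bounded on the connected domain

$$\{|\operatorname{Im}E|<\zeta/2\}\cup\{|E|>R+\zeta\}\cup\{\infty\}.$$

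It is therefore $O(\epsilon^p)$ on the whole real axis. By the Poisson formula, so is $\delta g(\omega)$ for real $\omega>\zeta$. A second application, on $|\omega|>R$, bounds $\delta g$ on the circle $|\omega|=2R$. With a smaller $p$, Cauchy's estimate gives $|A_n'-A_n|\le C(2R)^n\epsilon^p$.

Now write Eq. (6) as $A_n'-A_n=\sum_jM_{nj}\nu_j$. By Eq. (7) with $l=1$, the moment $\nu_j$ first appears at $n=j-1$ for even $j$, and at $n=j+1$ for odd $j$. The system is thus triangular. Its diagonal entries are at least $n^{-3/2}/C$ in modulus, because $|\beta_k|\ge k^{-3/2}/C$ and $\bar m\ge m_*/2$.

Since $r$ is analytic in $|\Delta|<|x|-|y|$, we have $|K_j|\le C|\omega|(|\omega|-C)^{-j}$. Cauchy's estimate on $|\omega|=nR_1$, with $R_1\geq1$ fixed and large, gives $|M_{nj}|\le C(nR_1)^{n+1-j}$ for $j\le n+1$. Let $e_n$ be the modulus of the moment that first appears at order $n$. Then

$$e_n\le Cn^{3/2}\Big[(2R)^n\epsilon^p+\sum_{k<n}(nR_1)^{3(n-k)}e_k\Big],$$

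and induction gives $e_n\le(C_1n)^{6n}\epsilon^p$ for a large constant $C_1$.

We pass from moments to $d_W$ in the standard way [13]. By Jackson's theorem, any admissible $\varphi$ with $\varphi(0)=0$ lies within $C/n$ of a polynomial of degree $n$ on $[-D,D]$. The coefficients of this polynomial are at most $C^n$. Hence $d_W\le C/n+(Cn)^{Cn}\epsilon^p$. Choosing $n$ as a small multiple of $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$ proves Eq. (12).

For optimality, let $\mu$ be uniform with $m_1\ge m_*$, and let $\mu'$ be its $n$-point Gauss quadrature. Their moments agree through order $2n-1$, while $d_W\ge1/(Cn)$. For bounded $\omega$ with $\operatorname{Re}\omega\ge\zeta/2$, the function $r_t$ is analytic and bounded in $\Delta$ on a fixed neighbourhood of $[-D,D]$. Polynomials therefore approximate it at an exponential rate. The first equality in Eq. (6), which holds throughout the half-plane, gives $|\Omega'-\Omega|\le Ce^{-n/C}$. Cauchy's estimate gives a bound of the same form for $|N_\zeta-N_\zeta'|$ on $I$. So no rate better than $1/\ln(1/\epsilon)$ is possible.

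In conclusion, within the model of Ref. [1] the averaged DOS of an impure superconductor is a phase-sensitive quantity. It determines the signed gap distribution, and hence whether the OP changes sign and on what fraction of the Fermi surface, with no separate knowledge of the modulus. The only states it confuses are those with the same distribution up to reflection, such as $d_{x^2-y^2}$, $d_{xy}$ and the sawtooth at $\eta_0=1/2$ when their distributions are matched. The practical difficulty found in Ref. [1] remains as poor conditioning of the full reconstruction, although the average gap follows from the single integral (11).

These results assume a real static OP, s-wave scattering and particle-hole symmetry. They do not include the corrections to the $t$-matrix approximation that arise at very low energies in two dimensions [14]. Whether a single spectrum also determines $\gamma$ and $s$ outside the Born limit is left open.
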